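\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\D}{\mathbf D}
\newcommand{\Sb}{\mathbf S}
\newcommand{\Tb}{\mathbf T}
\DeclareMathOperator{\dive}{div}

\title[Low Mach number limit for quantum Navier--Stokes]{Sharp acoustic decay and Leray limits for the quantum Navier--Stokes equations at low Mach number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the low Mach number limit of weak solutions to the quantum Navier--Stokes system in $\R^3$, with ill-prepared data of bounded energy. Under the Bresch--Desjardins entropy bound, the acoustic part of the momentum tends to zero in $L^2_tL^q_x$ for $2<q<3$. This range is optimal for adiabatic exponents $1<\gamma<3$, and for $q\le 8/3$ we obtain the optimal rate $\eps^{1/2-1/q}$. The limit is a Leray solution for all ill-prepared data that converge in the energy norm, and for large classes of oscillating or concentrating data. For such data the entropy bound is unnecessary as long as the limit flow is regular. For general data it cannot be removed: we construct stationary solutions of bounded energy for which strong convergence fails.
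\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible limit of the quantum Navier--Stokes (QNS) system on $(0,T)\times\R^3$,
\begin{equation}\label{QNS}
\begin{cases}
\partial_t\rho_\eps+\dive(\rho_\eps u_\eps)=0,\\
\partial_t(\rho_\eps u_\eps)+\dive(\rho_\eps u_\eps\otimes u_\eps)+\dfrac{\nabla\rho_\eps^\gamma}{\gamma\eps^2}
=2\nu\dive(\rho_\eps\D u_\eps)+2\kappa^2\rho_\eps\nabla\dfrac{\Delta\sqrt{\rho_\eps}}{\sqrt{\rho_\eps}}.
\end{cases}
\end{equation}
Here $\rho_\eps$ is the density, $u_\eps$ the velocity and $\eps$ the Mach number. The constants $\gamma>1$ and $\nu,\kappa>0$ are fixed. The energy is
\begin{equation}\label{en}
E_\eps(t)=\int_{\R^3}\tfrac12\rho_\eps|u_\eps|^2+2\kappa^2|\nabla\sqrt{\rho_\eps}|^2+\pi_\eps(\rho_\eps)\,dx,
\quad \pi_\eps(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\eps^2\gamma(\gamma-1)},
\end{equation}
so the density is normalized to $1$ at infinity. The formal limit as $\eps\to0$ is
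\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad \dive u=0.
\end{equation}

Antonelli, Hientzsch and Marcati \cite{AHM} justified this limit for all data of bounded energy, for weak solutions obeying the Bresch--Desjardins (BD) entropy inequality \cite{BDL}. They show that the gradient part $\Q(\rho_\eps u_\eps)$ of the momentum tends to zero in $L^2(0,T;L^q)$ for $2<q<12/5$, like an unspecified small power of $\eps$. They obtain a Leray solution in the limit when the data are well prepared. The aim of this paper is to determine how far these restrictions are needed.

First, we prove that $\Q(\rho_\eps u_\eps)\to0$ for $2<q<3$, with the optimal rate throughout $2<q\le8/3$. By analogy with constant viscosity one might expect the range $2<q<6$. This is false for $\gamma<3$, where convergence fails at $q=3$. Second, the initial layer is not an obstruction to the Leray inequality. The acoustic energy can be subtracted exactly, and the inequality holds with the energy of the solenoidal part of the datum alone. Third, the BD inequality can be dispensed with for the same data while the limit is regular, but the theorem of \cite{AHM} is false without it.

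The main difficulty is the vacuum, where the velocity is not controlled. We show that the density stays between two positive constants outside a set of times of measure $O(\eps)$. We then keep the viscosity in the linearized operator. It damps the frequencies at which the Bogoliubov dispersion relation differs from that of sound, so the classical estimates for the wave equation suffice.

For classical fluids, the limit of weak solutions goes back to \cite{LM}, and Strichartz estimates were brought to it in \cite{DG}; see \cite{FN} for a general account. Dispersion and viscous damping are combined in \cite{Da}. The idea of subtracting a linear acoustic wave in an energy estimate is taken from \cite{Ma,FN}, and relative energies for QNS are developed in \cite{BGL}. Convergence to smooth flows for QNS with an added drag force is proved in \cite{YJY,KL}. After \cite{AHM}, the dispersive analysis was extended in \cite{AHM2}, the planar case was treated in \cite{H}, the inviscid incompressible limit in \cite{CDH}, and rates for small strong solutions of Korteweg fluids in \cite{NWZZ}. To our knowledge, \cite{AHM} has remained the strongest result on the limit from weak solutions of \eqref{QNS} to \eqref{NS} in $\R^3$.

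Section \ref{sec:pre} contains the definitions and the statements. Uniform estimates are derived in Section \ref{sec:est}. Section \ref{sec:ac} deals with the acoustic waves and the optimality of their decay. In Section \ref{sec:conv} we pass to the limit and prove the energy inequality. The stationary counterexample is built in Appendix \ref{app}.

\section{Preliminaries}\label{sec:pre}

\subsection*{Notations}
\begin{itemize}
\item $\|\cdot\|_q$ is the norm of $L^q(\R^3)$, $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing, and $L^pL^q=L^p(0,T;L^q(\R^3))$ with $T<\infty$ fixed.
\item $(\nabla v)_{ij}=\partial_jv_i$, and $\D v$ is the symmetric part of $\nabla v$. We set $\Q=\nabla\Delta^{-1}\dive$, $\PP=I-\Q$ and $|D|=\sqrt{-\Delta}$.
\item For $N\in2^{\mathbb Z}$, $\Delta_{\le N}$ is a smooth radial frequency cut-off, equal to $1$ for $|\xi|\le N$ and to $0$ for $|\xi|\ge2N$, and $\Delta_N=\Delta_{\le N}-\Delta_{\le N/2}$. Bernstein's inequalities are used without comment.
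\item $\eps$ is small, and $c,C>0$ do not depend on it. The index $\eps$ is omitted in proofs.
\end{itemize}

\subsection*{Weak solutions}
We work with the solutions of \cite[Section 2]{AHM}. The unknowns are $\sqrt{\rho_\eps}\ge0$ and $\Lambda_\eps$, which stands for $\sqrt{\rho_\eps}u_\eps$. The momentum is $m_\eps=\sqrt{\rho_\eps}\Lambda_\eps$.

\begin{definition}\label{def:FEWS}
A pair with $\sqrt\rho-1\in L^\infty(0,T;H^1)$ and $\Lambda\in L^\infty L^2$ is a \emph{finite energy weak solution} with data $(\sqrt{\rho^0},\Lambda^0)$ if the following holds. There is $\Tb\in L^2L^2$, with symmetric part $\Sb$, such that
\begin{equation}\label{T}
\sqrt\rho\,\Tb=\nabla m-2\Lambda\otimes\nabla\sqrt\rho .
\end{equation}
The equations $\partial_t\rho+\dive m=0$ and
\begin{equation}\label{mom}
\partial_tm+\dive(\Lambda\otimes\Lambda+4\kappa^2\nabla\sqrt\rho\otimes\nabla\sqrt\rho)+\frac{\nabla\rho^\gamma}{\gamma\eps^2}
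=2\nu\dive(\sqrt\rho\,\Sb)+\kappa^2\nabla\Delta\rho
\end{equation}
hold in $\mathcal D'([0,T)\times\R^3)$ with these data. Finally, for a.e.\ $t$,
\begin{equation}\label{EI}
E_\eps(t)+2\nu\int_0^t\|\Sb\|_2^2\,ds\le E_\eps(0).
\end{equation}
\end{definition}

\begin{definition}\label{def:BD}
A family of such solutions is \emph{BD-entropic} if, with $C$ independent of $\eps$,
\begin{equation}\label{BD}
\int_0^Td_\eps^2\,dt\le CE_\eps(0),\qquad
d_\eps^2=\|\Tb_\eps\|_2^2+\|\nabla^2\sqrt{\rho_\eps}\|_2^2+\eps^{-2}\|\nabla\rho_\eps^{\gamma/2}\|_2^2 .
\end{equation}
\end{definition}

The bound \eqref{BD} follows from \eqref{EI} and the entropy inequality assumed in \cite{AHM}. Global solutions satisfying \eqref{BD}, and \eqref{EI} with a constant factor on its right-hand side, exist for all data of finite energy \cite{AHS}; see also \cite{AS,LV}. The constants are independent of $\eps$, because the variables $t/\eps^2$, $x/\eps$, $\eps u$ reduce \eqref{QNS} to $\eps=1$. Theorem \ref{thm:main} and Proposition \ref{prop:sharp} below use \eqref{EI} only up to such a factor. Theorems \ref{thm:leray} and \ref{thm:noBD}(i) need \eqref{EI} as written, as does the Leray result of \cite{AHM}.

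We collect the three parts of the energy in the vector
\[
X_\eps=(\theta_\eps,Z_\eps,\Lambda_\eps),\qquad
\theta_\eps=\operatorname{sgn}(\rho_\eps-1)\sqrt{2\pi_\eps(\rho_\eps)},\qquad Z_\eps=2\kappa\nabla\sqrt{\rho_\eps},
\]
so that $E_\eps=\frac12\|X_\eps\|_2^2$. Its initial value is $X_\eps^0$.

\subsection*{Main results}
As in \cite{AHM}, we always assume that
\begin{equation}\label{data}
E_\eps(0)\le C,\qquad \Lambda^0_\eps\rightharpoonup u_0\quad\text{in }L^2(\R^3).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\gamma>1$ and consider a BD-entropic family. Then
\begin{equation}\label{dens}
\|\sqrt{\rho_\eps}-1\|_{L^\infty L^2}\le C\eps,\qquad
\|\sqrt{\rho_\eps}-1\|_{L^2L^\infty}+\|\nabla\sqrt{\rho_\eps}\|_{L^2L^2}\le C\eps^{1/2},
\end{equation}
and, for every $2<q<3$,
\begin{equation}\label{rate}
\|\Q m_\eps\|_{L^2L^q}\le C_q\big(\eps^{\frac12-\frac1q}+\eps^{\frac3q-1}\big).
\end{equation}
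If $\Lambda_\eps\rightharpoonup u$ weakly-$*$ in $L^\infty L^2$ along a subsequence, then $\Lambda_\eps\to u$ in $L^2(0,T;L^2_{\rm loc})$. Moreover, $u\in L^\infty L^2\cap L^2(0,T;\dot H^1)$ is a weak solution of \eqref{NS} with datum $\PP u_0$.
\end{theorem}

The last two sentences are due to \cite{AHM}; we include the short proof that our estimates provide. The first term in \eqref{rate} is the larger one for $q\le8/3$.

\begin{proposition}\label{prop:sharp}
In each of the following cases there are data satisfying \eqref{data} such that every BD-entropic family with these data obeys the stated bound, for all $2\le q<\infty$.
\begin{enumerate}
\item[(i)] For $\gamma>1$: $\ \|\Q m_\eps\|_{L^2L^q}\ge c_q\,\eps^{\frac12-\frac1q}$.
\item[(ii)] For $1<\gamma<3$: $\ \|\Q m_\eps\|_{L^2L^q}\ge c_q\,\eps^{\frac{2}{3-\gamma}(\frac3q-1)}$.
\end{enumerate}
\end{proposition}

Thus \eqref{rate} is optimal for $2<q\le8/3$, and for $\gamma<3$ convergence fails at $q=2$ and at every $q\ge3$. Letting $\gamma\downarrow1$ shows that the exponent $3/q-1$ cannot be improved for all $\gamma$ at once.

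Next we describe the part of the initial energy that can be discarded in the limit.

\begin{definition}\label{def:cor}
Consider real families of the form $W^0_\eps=(b^0_\eps,\kappa\eps\nabla b^0_\eps,w^0_\eps)$, bounded in $L^2$, each member having compactly supported Fourier transform. Such a family is
\begin{itemize}
\item of \emph{type I} if $\PP w_\eps^0=0$ and $\widehat{W^0_\eps}$ is supported in $\{|\xi|\le\eps^{-\lambda}\}$ for a fixed $\lambda\in(0,\frac12)$;
\item of \emph{type II} if $\int(|\xi|^{-1}+\eps)\,|\widehat{W^0_\eps}(\xi)|\,d\xi\to0$.
\end{itemize}
A \emph{corrector} is the sum of a family of type I and one of type II. The data are \emph{admissible} if $X^0_\eps-W^0_\eps\to(0,0,\PP u_0)$ in $L^2$ for some corrector.
\end{definition}

\begin{theorem}\label{thm:leray}
Let $u$ be a limit as in Theorem \ref{thm:main}. For every corrector and every $t\in[0,T]$,
\begin{equation}\label{genleray}
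\frac12\|u(t)\|_2^2+\nu\int_0^t\|\nabla u\|_2^2\,ds\le\frac12\liminf_{\eps\to0}\|X^0_\eps-W^0_\eps\|_2^2,
\end{equation}
where the lower limit is taken along the subsequence. For admissible data the right-hand side equals $\frac12\|\PP u_0\|_2^2$, so $u$ is a Leray solution. This is the case whenever $X^0_\eps$ converges strongly in $L^2$.
\end{theorem}

\begin{remark}
In \cite{AHM} the Leray property requires $X_\eps^0\to(0,0,u_0)$ strongly, with $\Q u_0=0$. Here $\Q u_0$ and the limit of $\theta^0_\eps$ are arbitrary. Strong convergence is not needed either. Families of type I may concentrate or escape to infinity. Type II contains the oscillations $w_\eps^0=a(x)\cos(k_\eps\cdot x)$, with $\hat a\in C_c^\infty$ and any $|k_\eps|\to\infty$. It also covers densities $\rho^0_\eps=1+\eps a(x)\cos(x_1/\eps)$, whose capillary energy does not tend to zero.
\end{remark}

The last result concerns solutions for which \eqref{BD} is not assumed.

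\begin{theorem}\label{thm:noBD}
Let $\gamma>1$.
\begin{enumerate}
\item[(i)] Consider finite energy weak solutions with admissible data. If \eqref{NS} has a solution $U\in C([0,T];H^3)$ with $U(0)=\PP u_0$, then $\Lambda_\eps\to U$ in $L^2(0,T;L^2_{\rm loc})$.
\item[(ii)] There are time-independent finite energy weak solutions, with $E_\eps\le C$, and a bounded set $\mathcal C\subset\R^3$ such that $\Lambda_\eps\rightharpoonup0$ in $L^2$ but $\|\Lambda_\eps\|_{L^2(\mathcal C)}\ge c$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not determine the best range of $q$ when $\gamma\ge3$, or the exact rate for fixed $\gamma$ and $8/3<q<3$. We do not decide whether weak limits solve \eqref{NS} in the absence of \eqref{BD}. Nor do we prove the Leray property under \eqref{data} alone. That statement includes a question about \eqref{NS} itself. Let $U^n\in C([0,T];H^3)$ solve \eqref{NS}, with $U^n(0)\rightharpoonup0$ in $L^2$. Granted existence in the class of Definition \ref{def:BD}, Theorem \ref{thm:noBD}(i) and a diagonal argument make every weak limit of $U^n$ a low Mach number limit with $u_0=0$. The Leray property would force it to vanish, and we know no proof of this.
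\end{remark}

\section{Uniform estimates}\label{sec:est}

We write
\[
g=\sqrt\rho-1,\qquad \sigma=\frac{\rho-1}{\eps},\qquad Y=(\sigma,\kappa\eps\nabla\sigma,m).
\]
The vector $Y$ is linear in the conserved quantities, whereas $X$ carries the energy. We begin by comparing them.

\begin{lemma}\label{lem:en}
Every finite energy weak solution satisfies $\|\Sb\|_{L^2L^2}\le C$ and, for $t=0$ and a.e.\ $t>0$,
\[
\|X\|_2+\|g\|_6\le C,\qquad \|g\|_2+\|Y-X\|_1\le C\eps .
\]
\end{lemma}

\begin{proof}
We have $\eps\theta=\Theta(\rho)$ with $\Theta$ independent of $\eps$. This function is continuous on $[0,\infty)$, smooth on $(0,\infty)$ and vanishes only at $1$. Moreover $\Theta'(1)=1$, and $\Theta(\rho)$ is comparable to $\rho^{\gamma/2}$ for large $\rho$. It follows that
\begin{equation}\label{pt}
|g|\le C\eps|\theta|,\qquad |\sigma-\theta|\le C|g||\theta| .
\end{equation}
Since $Y-X=(\sigma-\theta,gZ,g\Lambda)$, we get $|Y-X|\le C\eps|X|^2$. Now use \eqref{EI} and Sobolev's inequality.
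\end{proof}

\subsection{Times at which the density is far from constant}
For the rest of this section the family is BD-entropic, so $\|d\|_{L^2(0,T)}\le C$.

\begin{lemma}\label{lem:sup}
For a.e.\ $t$ one has $\|g\|_\infty\le Cd^{1/2}$ and $\|g\|_\infty\le C_1\eps^{1/2}d$, with $C_1$ independent of $\eps$.
\end{lemma}

\begin{proof}
We use the Gagliardo--Nirenberg inequality $\|f\|_\infty^2\le C\|f\|_6\|\nabla f\|_6$. Since $\|\nabla g\|_6\le Cd$, the choice $f=g$ gives the first bound. Next let $h=\max\{g,-\frac12\}$. Then $|\nabla h|\le C|\nabla\rho^{\gamma/2}|$, whence
\begin{equation}\label{h}
\|h\|_6\le C\|\nabla h\|_2\le C\eps d .
\end{equation}
Also $\|\nabla h\|_6\le Cd$, so $\|h\|_\infty^2\le C\eps d^2$. Finally $|g|\le2|h|$, because $g\ge-1$.
\end{proof}

We split the time interval into
\[
G=\{t:\ C_1\eps^{1/2}d(t)\le\tfrac12\},\qquad B=(0,T)\setminus G .
\]
By Chebyshev's inequality, $|B|\le C\eps$.

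\subsection{Bounds on the momentum}

\begin{lemma}\label{lem:GB}
For a.e.\ $t\in G$,
\begin{equation}\label{good}
\|\nabla X\|_2+\|\nabla m\|_2+\eps^{-1}\|\nabla g\|_2\le Cd .
\end{equation}
For $2\le q<3$,
\begin{equation}\label{bad}
\|m\|_{L^2(B;L^q)}\le C\eps^{\frac3q-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t\in G$. Then $\frac12\le\sqrt\rho\le\frac32$ and $h=g$, so \eqref{h} bounds $\nabla g$ and $\nabla\theta$ as claimed. The bound on $\nabla Z$ is part of the definition of $d$. By interpolation, $\|\nabla g\|_3\le C\eps^{1/2}d\le C$. The field $v=m/\rho$ belongs to $L^2$, and \eqref{T} gives $\nabla v=\Tb/\sqrt\rho$. Hence $\|v\|_6\le Cd$. Then \eqref{good} follows from
\[
\nabla\Lambda=\Tb+v\otimes\nabla g,\qquad \nabla m=\sqrt\rho\,(\Tb+2v\otimes\nabla g).
\]

Let $t\in B$. Then $\|m\|_2\le C(1+\|g\|_\infty)\le C\eps^{1/2}d$. Moreover $\nabla m=\Tb+(g\Tb+2\Lambda\otimes\nabla g)$, where the bracket is bounded by $Cd$ in $L^{3/2}$. Hence $\|\Delta_Nm\|_q\le CN^{1-3/q}d$ for $N\ge1$. With a dyadic $K\sim\eps^{-1}$ we obtain
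\[
\|m\|_q\le CK^{\frac32-\frac3q}\eps^{1/2}d+C\sum_{N>K}N^{1-\frac3q}d\le C\eps^{\frac3q-1}d .\qedhere
\]
\end{proof}

The estimates \eqref{dens} follow from Lemmas \ref{lem:en} and \ref{lem:sup}, from \eqref{good} and from $|B|\le C\eps$.

\section{Acoustic waves}\label{sec:ac}

In this section we prove \eqref{rate} and Proposition \ref{prop:sharp}. Let $J=(1-\kappa^2\eps^2\Delta)^{1/2}$. We insert \eqref{T} and the identity $(\rho^\gamma-1)/(\gamma\eps^2)=\sigma/\eps+(\gamma-1)\pi_\eps$ into \eqref{mom}. This gives
\begin{equation}\label{lin}
\partial_t\sigma+\frac1\eps\dive m=0,\qquad
\partial_tm+\frac1\eps\nabla J^2\sigma-2\nu\dive\D m=-\dive F_+(X),
\end{equation}
where $F_\pm$ are the quadratic maps
\[
F_\pm(X)=\Lambda\otimes\Lambda+Z\otimes Z+\frac{\gamma-1}{2}\theta^2I\pm\frac\nu\kappa(\Lambda\otimes Z+Z\otimes\Lambda).
\]
Since $Y\in L^\infty(0,T;L^1+L^2)$ and $F_+(X)\in L^\infty L^1$, test functions in Sobolev spaces of high order are allowed in \eqref{lin}.

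As in \cite{AHM}, we symmetrize by setting $\mathsf y=(J\sigma,\tilde m)$ with $\tilde m=|D|^{-1}\dive m$. Then $\Q m=-\nabla|D|^{-1}\tilde m$ and
\begin{equation}\label{sym}
\partial_t\mathsf y=A\mathsf y-\big(0,|D|^{-1}\dive\dive F_+(X)\big).
\end{equation}
With $r=|\xi|$, the symbol of $A$ is
\[
A=\begin{pmatrix}0&-\omega\\ \omega&-2\nu r^2\end{pmatrix},\qquad \omega=\frac r\eps\sqrt{1+\kappa^2\eps^2r^2}.
\]

\subsection{Linear estimates}
We recall the dispersive and Strichartz estimates for the wave equation in $\R^3$, see \cite{GV}. If $2<q<\infty$, $\frac1p=\frac12-\frac1q$ and $f_N=\Delta_Nf$, then
\begin{equation}\label{wave}
\begin{aligned}
\|e^{is|D|}f_N\|_q&\le CN^{3-\frac3q}(N|s|)^{-1+\frac2q}\|f_N\|_1,\\
\|e^{is|D|}f_N\|_{L^p(\R;L^q)}&\le CN^{1-\frac2q}\|f_N\|_2 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:lin}
One has $|e^{tA(\xi)}|\le Ce^{-c|\xi|^2t}$ for all $\xi$ and $t\ge0$. Moreover, there is $c_0>0$ such that, for $N\le c_0/\eps$, $p,q$ as above and $a\in\{1,2\}$,
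\begin{align}
\|e^{tA}f_N\|_q&\le C\eps^{1-\frac2q}N^{2-\frac1q}\,t^{-1+\frac2q}e^{-cN^2t}\|f_N\|_1,\label{disp}\\
\|e^{tA}f_N\|_{L^aL^q}&\le C\eps^{\frac12-\frac1q}N^{1-\frac2q}\min\{1,N^{\frac2p-\frac2a}\}\|f_N\|_2 .\label{str}
\end{align}
\end{lemma}

\begin{proof}
Fix $c_0$ with $16c_0^2|\kappa^2-\nu^2|\le\frac12$. For $\eps r\le4c_0$ set
\[
\Omega=\frac r\eps\sqrt{1+(\kappa^2-\nu^2)\eps^2r^2}=\frac r\eps+r^2\phi(\eps r),
\]
where $\phi$ is smooth on $[0,4c_0]$. Since $(A+\nu r^2I)^2=-\Omega^2I$,
\begin{equation}\label{exp}
e^{tA}=e^{-\nu r^2t}\big(\cos(\Omega t)I+\sin(\Omega t)M(\eps r)\big),\qquad M=\frac{A+\nu r^2I}{\Omega},
\end{equation}
and $M$ is a smooth function of $\eps r\in[0,4c_0]$. This proves the first claim for $\eps r\le4c_0$. For $\eps r\ge4c_0$ the matrix $A/r^2$ ranges over a compact set of real matrices with negative trace and positive determinant. The claim follows there too.

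Let $N\le c_0/\eps$. For $N/4\le r\le4N$, formula \eqref{exp} reads $e^{tA}=\sum_\pm e^{\pm itr/\eps}a_\pm(t,r)$, with
\[
|(r\partial_r)^ka_\pm|\le C_k(1+r^2t)^ke^{-\nu r^2t}\le C_k'e^{-cN^2t}.
\]
After a smooth cut-off to this annulus, $a_\pm$ is therefore the Fourier transform of a kernel with $L^1$ norm at most $Ce^{-cN^2t}$. Hence
\[
\|e^{tA}f_N\|_q\le Ce^{-cN^2t}\sum_\pm\|e^{\pm it|D|/\eps}f_N\|_q .
\]
Now \eqref{wave} with $s=t/\eps$ gives \eqref{disp}. Combined with H\"older's inequality on $(0,T)$, it also gives \eqref{str}.
\end{proof}

\subsection{Proof of the rate \eqref{rate}}
Let $2<q<3$ and $N\le\eps^{-1/2}$. Duhamel's formula gives $\Delta_N\mathsf y=e^{tA}\Delta_N\mathsf y^0+R_N$, where $R_N$ is the contribution of the source in \eqref{sym}. By Lemma \ref{lem:en},
\[
\|\Delta_N\mathsf y^0\|_2\le C\|\Delta_NY^0\|_2\le C(1+\eps N^{3/2})\le C .
\]
Thus \eqref{str} with $a=2$ yields
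\begin{equation}\label{free}
\|e^{tA}\Delta_N\mathsf y^0\|_{L^2L^q}\le C\eps^{\frac12-\frac1q}\min\{N^{1-\frac2q},N^{1-\frac4q}\}.
\end{equation}
On $G$ we have $\|\nabla F_+(X)\|_1\le C\|X\|_2\|\nabla X\|_2\le Cd$. On $B$ we use $\|F_+(X)\|_1\le C$. Therefore
\[
\|\Delta_N\dive F_+(X)\|_{L^2L^1}\le C(1+N|B|^{1/2})\le C .
\]
By \eqref{disp} and Young's inequality in time,
\begin{equation}\label{forced}
\|R_N\|_{L^2L^q}\le C\eps^{1-\frac2q}\min\{N^{2-\frac1q},N^{2-\frac5q}\}.
\end{equation}

Choose a dyadic $K\sim\eps^{-(q-2)/(6-q)}$. Then $K\le\eps^{-1/2}$ and $K^{\frac12-\frac3q}\sim\eps^{\frac12-\frac1q}$. The bound \eqref{free} is summable over all dyadic $N$, since $2<q<4$. As $2-\frac5q<\frac3q-\frac12$, the sum of \eqref{forced} over $N\le K$ is at most $C\eps^{1-\frac2q}K^{\frac3q-\frac12}$. Hence
\[
\|\Delta_{\le K}\Q m\|_{L^2L^q}\le C\eps^{\frac12-\frac1q}.
\]
For the remaining frequencies, Lemma \ref{lem:GB} gives
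\[
\|(1-\Delta_{\le K})\Q m\|_{L^2L^q}\le CK^{\frac12-\frac3q}\|\nabla m\|_{L^2(G;L^2)}+C\|m\|_{L^2(B;L^q)}
\le C\big(\eps^{\frac12-\frac1q}+\eps^{\frac3q-1}\big).
\]
This proves \eqref{rate}.\qed

\subsection{Proof of Proposition \ref{prop:sharp}}
(i) We use a Knapp-type wave packet. Let $\varphi\ne0$ be a real Schwartz function with spectrum in $\{1\le|\xi_1|\le2,\ \xi_2^2+\xi_3^2\le1\}$. Take
\[
\rho^0=1,\qquad \Lambda^0=\nabla\big[\eps^{1/2}\varphi(x_1,\eps^{1/2}x_2,\eps^{1/2}x_3)\big].
\]
Then $\|\Lambda^0\|_2\sim1$ and $\Lambda^0\rightharpoonup0$. Let $w$ be the velocity of the solution of the homogeneous system \eqref{lin} with these data. By \eqref{exp},
\[
\hat w=e^{-\nu r^2t}\big(\cos\Omega t+M_{22}\sin\Omega t\big)\widehat{\Lambda^0}.
\]
On the support we have $M_{22}=O(\eps)$ and $\Omega\sim1/\eps$, so $\|w\|_{L^2L^2}\ge c$.

Put $\eta=\eps^{-1/2}(\xi_2,\xi_3)$. The function
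\[
\Omega-\frac{|\xi_1|}{\eps}=\frac{|\eta|^2}{r+|\xi_1|}+r^2\phi(\eps r)
\]
has derivatives of all orders in $(\xi_1,\eta)$ bounded uniformly in $\eps$. Hence $w(t)$ is a sum of four translates of functions $\eps^{1/2}f(x_1,\eps^{1/2}x_2,\eps^{1/2}x_3)$, with $f$ in a bounded subset of the Schwartz space. It follows that
\begin{equation}\label{dual}
\|w\|_{L^2L^{q'}}\le C\eps^{\frac1q-\frac12}\qquad(2\le q<\infty).
\end{equation}
By \eqref{forced}, $\|\Delta_{\le4}\Q m-w\|_{L^2L^{5/2}}\le C\eps^{1/5}$. Using \eqref{dual} with $q=5/2$ we find
\[
\int_0^T\langle\Q m,w\rangle\,dt\ge\|w\|_{L^2L^2}^2-C\eps^{1/10}\ge c .
\]
H\"older's inequality and \eqref{dual} now give the claim.

(ii) We use a dense droplet, which the entropy bound forces to spread. Let $0\le\chi\in C_c^\infty$, $\chi\neq0$. Set $\ell=\eps^{2/(3-\gamma)}$, $\chi_\ell=\chi(\cdot/\ell)$, and take
\[
\sqrt{\rho^0}=1+\ell^{-1/2}\chi_\ell,\qquad \Lambda^0=0 .
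\]
Then $\|\nabla\sqrt{\rho^0}\|_2=\|\nabla\chi\|_2$ and $\int\pi_\eps(\rho^0)\le C\eps^{-2}\ell^{3-\gamma}=C$. Also $\int\rho^0\chi_\ell\ge\ell^2\int\chi^3$.

By Lemma \ref{lem:sup}, $\int_0^T\|g\|_\infty^4\,dt\le C$. Given $L\geq1$ and $\eps$ small, there is thus a set of times $t\in(0,L\ell^2)$ of positive measure at which
\[
\int\rho(t)\chi_\ell\le C(1+L^{-1/2}\ell^{-1})\ell^3 .
\]
Fix $L$ large. For such $t$ and small $\eps$, the continuity equation gives
\[
c\ell^2\le\int(\rho^0-\rho(t))\chi_\ell=-\int_0^t\langle\Q m,\nabla\chi_\ell\rangle\,ds
\le C\ell^{3-\frac3q}\|\Q m\|_{L^2L^q}.
\]
Hence $\|\Q m\|_{L^2L^q}\ge c\,\ell^{3/q-1}$, as claimed.\qed

\section{Convergence to the limiting system}\label{sec:conv}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
By \eqref{dens}, both $m-\Lambda$ and $Z$ tend to zero in $L^2L^2$. Lemma \ref{lem:GB} gives
\[
\|(1-\Delta_{\le K})m\|_{L^2L^2}\le C(K^{-1}+\eps^{1/2}).
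\]
For fixed $K$, the equation $\partial_t\PP m=\nu\Delta\PP m-\PP\dive F_+(X)$ shows that $\Delta_{\le K}\PP m$ is bounded in $W^{1,\infty}(0,T;H^1)$. Thus $\PP m$ is precompact in $L^2(0,T;L^2_{\rm loc})$ as $\eps\to0$. Together with \eqref{rate}, this gives $\Lambda\to u$ in that space and $\dive u=0$.

Test \eqref{lin} with a divergence-free field. The term in $\theta^2$ drops out, those containing $Z$ tend to zero, and $m^0-\Lambda^0\to0$ in $L^1$. In the limit we obtain \eqref{NS} with datum $\PP u_0$. Finally, \eqref{T} and \eqref{dens} show that
\begin{equation}\label{Tlim}
\Tb_\eps\rightharpoonup\nabla u\quad\text{in }L^2L^2 .\qedhere
\end{equation}
\end{proof}

\subsection{Subtracting the corrector}
The entropy bound is not used in this subsection. Given a corrector, let $(b,w)$ solve the homogeneous system \eqref{lin} with data $(b^0,w^0)$, and put $W=(b,\kappa\eps\nabla b,w)$. For each $\eps$ it is smooth in time with values in every $H^k$, and
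\begin{equation}\label{Wen}
\frac12\|W(t)\|_2^2+2\nu\int_0^t\|\D w\|_2^2\,ds=\frac12\|W^0\|_2^2 .
\end{equation}
In particular, $\nabla w$ is bounded in $L^2L^2$.

\begin{lemma}\label{lem:W}
As $\eps\to0$,
\[
\delta_\eps:=\|W\|_{L^1L^\infty}+\|\nabla w\|_{L^1L^\infty}+\eps\|\nabla w\|_{L^2L^\infty}+\eps\|W\|_{L^\infty L^\infty}\to0 .
\]
Moreover, $\sup_t|\langle\PP w(t),f\rangle|\to0$ for every $f\in L^2$.
\end{lemma}

\begin{proof}
By linearity we may treat the two types separately.

For type I we have $\PP w=0$. By \eqref{Wen}, the last two terms of $\delta_\eps$ are $O(\eps^{1-3\lambda/2})$. The vector $W$ is obtained from $(Jb,|D|^{-1}\dive w)$ by multipliers that are bounded on $L^q$, $1<q<\infty$, uniformly in $\eps$. So \eqref{str} with $a=1$ gives
\[
\|\Delta_NW\|_{L^1L^\infty}\le C\eps^{\frac12-\frac1q}\min\{N^{1+\frac1q},N^{-\frac1q}\}.
\]
Multiply by $1+N$ and sum over $N\le2\eps^{-\lambda}$. The first two terms of $\delta_\eps$ are then $O(\eps^{\frac12-\frac1q-\lambda})$, which tends to zero if $q$ is large.

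For type II, note that $\PP w=e^{\nu t\Delta}\PP w^0$. With Lemma \ref{lem:lin} this gives $|\widehat W(t,\xi)|\le Ce^{-c|\xi|^2t}|\widehat{W^0}(\xi)|$. By Fourier inversion and Minkowski's inequality,
\[
\delta_\eps\le C\int(|\xi|^{-1}+\eps)|\widehat{W^0}|\,d\xi\to0 .
\]
The same pointwise bound proves the last claim for $\hat f\in C_c^\infty$, and density gives it for all $f$.
\end{proof}

\begin{proposition}\label{prop:rel}
Every finite energy weak solution satisfies, for a.e.\ $t$,
\begin{equation}\label{rel}
\frac12\|X(t)-W(t)\|_2^2+2\nu\int_0^t\|\Sb-\D w\|_2^2\,ds\le\frac12\|X^0-W^0\|_2^2+C\delta_\eps .
\end{equation}
\end{proposition}

\begin{proof}
For a test field $v$, identity \eqref{T} gives
\begin{equation}\label{visc}
\langle F_+(X),\nabla v\rangle+4\nu\langle m,\dive\D v\rangle
=\langle F_-(X),\nabla v\rangle-4\nu\langle\sqrt\rho\,\Sb,\D v\rangle .
\end{equation}
Test the two equations in \eqref{lin} with $J^2b$ and $w$. The terms of order $1/\eps$ cancel, and since $\langle Y,W\rangle=\langle\sigma,J^2b\rangle+\langle m,w\rangle$ we get
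\[
\frac{d}{dt}\langle Y,W\rangle=\langle F_+(X),\nabla w\rangle+4\nu\langle m,\dive\D w\rangle .
\]
We integrate this and use \eqref{visc}. Lemma \ref{lem:en} gives
\begin{gather*}
|\langle F_-(X),\nabla w\rangle|\le C\|\nabla w\|_\infty,\qquad
|\langle g\Sb,\D w\rangle|\le C\eps\|\Sb\|_2\|\nabla w\|_\infty,\\
|\langle Y-X,W\rangle|\le C\eps\|W\|_\infty .
\end{gather*}
Consequently
\[
\langle X(t),W(t)\rangle+4\nu\int_0^t\langle\Sb,\D w\rangle\,ds=\langle X^0,W^0\rangle+O(\delta_\eps).
\]
Subtract this from the sum of \eqref{EI} and \eqref{Wen}.
\end{proof}

\subsection{The Leray inequality}

\begin{proof}[Proof of Theorem \ref{thm:leray}]
By \eqref{Wen} and Lemma \ref{lem:W}, $w$ and $\D w$ tend weakly to zero in $L^2L^2$. With \eqref{Tlim}, this gives $\Lambda-w\rightharpoonup u$ and $\Sb-\D w\rightharpoonup\D u$ in $L^2L^2$. Integrate \eqref{rel} against a nonnegative function of $t$ and use weak lower semicontinuity. As $2\|\D u\|_2^2=\|\nabla u\|_2^2$, we obtain \eqref{genleray} for a.e.\ $t$. It extends to every $t$ because $u$ is weakly continuous in $L^2$.

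Suppose now that $X^0_\eps\to(\theta_0,Z_0,u_0)$ strongly. Since $g^0\to0$ in $L^2$, we have $Z_0=0$. Take a dyadic $K\sim\eps^{-1/4}$ and set $b^0=\Delta_{\le K}\theta_0$, $w^0=\Delta_{\le K}\Q u_0$. This is a family of type I, and it converges to $(\theta_0,0,\Q u_0)$. So the data are admissible.
\end{proof}

\subsection{Regular limits without the entropy bound}

\begin{proof}[Proof of Theorem \ref{thm:noBD}(i)]
We prove the stronger statement that
\[
V=(V_1,V_2,V_3):=X-W-(0,0,U)\to0\quad\text{in }L^\infty L^2 .
\]
This suffices, since $W\to0$ in $L^2(0,T;L^2_{\rm loc})$ by \eqref{Wen} and Lemma \ref{lem:W}.

We may pass to a subsequence along which $\Lambda\rightharpoonup u$ weakly-$*$ in $L^\infty L^2$. The continuity equation and Lemma \ref{lem:en} give $\dive u=0$ and $Z\rightharpoonup0$. Hence $V_2\rightharpoonup0$ and $V_3\rightharpoonup u-U$. Below, $o(1)$ is uniform in $t$.

Let $p$ be the pressure of $U$. Parabolic regularity gives $\partial_tU,\Delta U,\nabla p\in L^2(0,T;H^2)$, so $U$ is an allowed test function in \eqref{lin}. By \eqref{NS} and \eqref{visc},
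\[
\frac{d}{dt}\langle m,U\rangle=\langle F_-(X),\nabla U\rangle-4\nu\langle\sqrt\rho\,\Sb,\D U\rangle-\langle m,U\cdot\nabla U+\nabla p\rangle .
\]
Integrate in time. By Lemma \ref{lem:en} we may replace $m$ by $\Lambda$, and $\sqrt\rho\,\Sb$ by $\Sb$, at the cost of $O(\eps)$. As $\|W\|_{L^1L^\infty}\to0$, we may also replace $F_-(X)$ by $F_-(V+(0,0,U))$. Expanding,
\begin{align*}
\langle F_-(V+(0,0,U)),\nabla U\rangle={}&\langle F_-(V),\nabla U\rangle+\langle V_3,U\cdot\nabla U\rangle\\
&+\tfrac12\langle V_3,\nabla|U|^2\rangle-\tfrac{2\nu}{\kappa}\langle U\otimes V_2,\D U\rangle .
\end{align*}
The time integrals of the last two terms, and that of $\langle\Lambda,\nabla p\rangle$, are $o(1)$ by weak convergence. So is that of $\langle V_3-\Lambda,U\cdot\nabla U\rangle=-\langle w,U\cdot\nabla U\rangle$.

The last claim of Lemma \ref{lem:W} and the compactness of $U([0,T])$ in $H^2$ give $\langle w,U\rangle=o(1)$ and $\langle\D w,\D U\rangle=-\frac12\langle w,\Delta U\rangle=o(1)$. Altogether,
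\[
\langle\Lambda-w,U\rangle(t)+4\nu\int_0^t\langle\Sb-\D w,\D U\rangle\,ds
=\|\PP u_0\|_2^2+\int_0^t\langle F_-(V),\nabla U\rangle\,ds+o(1).
\]
Subtract this from the sum of \eqref{rel} and the energy equality for $U$. Since the data are admissible and $\nabla U$ is bounded,
\[
\|V(t)\|_2^2\le C\int_0^t\|V\|_2^2\,ds+o(1).
\]
Gr\"onwall's lemma concludes the proof.
\end{proof}

\appendix
\section{Stationary solutions without the entropy bound}\label{app}

We prove Theorem \ref{thm:noBD}(ii). The solution consists of fluid in rigid rotation, separated from fluid at rest by a set where the density vanishes. A rigid motion dissipates no energy, so this configuration can be stationary. We obtain $\sqrt\rho$ as the modulus of a sign-changing function $\psi=1-f$. Constrained minimization and scaling identities are used in the manner of \cite{BL}.

Write $x'=(x_1,x_2,0)$, $r=|x'|$ and $\psi_-=(f-1)_+$. For axisymmetric $f\in H^1(\R^3)$ define
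\[
\mathcal F(f)=\int2\kappa^2|\nabla f|^2+\Phi(f)\,dx,\qquad \mathcal I(f)=\int r^2(f-1)_+^2\,dx,
\]
where $\Phi(f)=\pi_\eps((1-f)^2)+\eps^{-2}(f-1)_+^2$. By \eqref{pt}, $\Phi(f)\ge c\eps^{-2}f^2$ for all real $f$. Hence
\begin{equation}\label{coer}
\|\nabla f\|_2^2+\eps^{-2}\|f\|_2^2\le C\mathcal F(f).
\end{equation}

\begin{lemma}\label{lem:min}
The functional $\mathcal F$ has a minimizer $f$ among axisymmetric functions with $\mathcal I=\eps^2$. It satisfies $c\le\mathcal F(f)\le C$, and $\int_{\mathcal C}r^2(f-1)_+^2\ge\eps^2/2$ for a bounded cylinder $\mathcal C$ independent of $\eps$.
\end{lemma}

\begin{proof}
Let $0\le\chi\in C_c^\infty(\R^2)$, $\chi\ne0$, and consider $f=a\chi((r-1)/\eps,x_3/\eps)$. The constraint determines a value of $a$ that is bounded uniformly in $\eps$, and then $\mathcal F(f)\le C$. So the infimum is at most $C$.

Replacing $f$ by $f_+$, and then by its Steiner symmetrization in $x_3$, preserves $\mathcal I$ and axisymmetry and does not increase $\mathcal F$. We may thus restrict to $f\ge0$, even in $x_3$, nonincreasing in $|x_3|$, with $\mathcal F(f)\le C$. We claim that for $R\ge1$ and $\mathcal C_R=\{r\le R,\ |x_3|\le R^3\}$,
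\begin{equation}\label{tail}
\int_{\R^3\setminus\mathcal C_R}r^2(f-1)_+^2\,dx\le\frac{C\eps^2}{R}.
\end{equation}
To see this we use the rescaled Sobolev inequality
\[
\int_\Sigma f^{2k}\le C_k\eps^2\Big(\int_\Sigma|\nabla f|^2+\eps^{-2}f^2\Big)^k,
\]
valid when $\Sigma$ is the plane or a planar strip of width at least $\eps$.

On the strip $R<r<2R$ of the $(r,x_3)$-plane, the bracket is at most $C/R$ by \eqref{coer}. With $k=4$ we get
\[
\int_{R<r<2R}r^2(f-1)_+^2\,dx\le CR^3\eps^2R^{-4}.
\]
Summing over dyadic multiples of $R$ controls the region $r>R$. Next, given $z>0$, there is a plane $x_3=z'\in(0,z)$ on which the bracket is at most $C/z$. By monotonicity and the case $k=2$,
\[
\int_{\R^2}(f(x_1,x_2,z)-1)_+^2\,dx_1dx_2\le C\eps^2z^{-2}.
\]
Integrating over $|z|>R^3$ and using $r\le R$ completes the proof of \eqref{tail}.

A minimizing sequence is bounded in $H^1$. By \eqref{tail} and Rellich's theorem, the constraint passes to a weak limit, which is a minimizer by lower semicontinuity and also obeys \eqref{tail}. Fix $R$ so that the right-hand side of \eqref{tail} is at most $\eps^2/2$, and let $\mathcal C=\mathcal C_R$. Then
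\[
\frac{\eps^2}{2}\le\int_{\mathcal C}r^2(f-1)_+^2\le R^2\|f\|_2^2\le CR^2\eps^2\mathcal F(f),
\]
which gives the lower bound on $\mathcal F(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noBD}(ii)]
Let $f$ be the minimizer, $\psi=1-f$ and $\rho=\psi^2$.

\emph{Step 1: scaling.} Write $\mathcal F(f)=H'+H_3+\Pi$, where $H'$ and $H_3$ are the horizontal and vertical parts of the gradient term and $\Pi=\int\Phi(f)$. For the function $f(x_1/a,x_2/a,x_3/b)$ we have
\[
\mathcal F=bH'+a^2b^{-1}H_3+a^2b\,\Pi,\qquad \mathcal I=a^4b\,\eps^2 .
\]
Minimality along $b=a^{-4}$ gives $3H_3=2H'+\Pi$. Therefore
\[
\mathcal K:=\partial_b\mathcal F\big|_{a=b=1}=H'-H_3+\Pi=\tfrac13(H'+2\Pi),\qquad \mathcal F(f)=\tfrac13(5H'+4\Pi).
\]
In particular $\mathcal F(f)/5\le\mathcal K\le\mathcal F(f)/2$, so $c\le\mathcal K\le C$.

\emph{Step 2: the momentum balance.} Let $\zeta\in C_c^\infty(\R^3;\R^3)$ commute with rotations about the $x_3$-axis. For small $\tau$ define $\psi_\tau$ by
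\[
\psi_\tau(x+\tau\zeta(x))=\psi(x)\det(I+\tau\nabla\zeta(x))^{-1/2}.
\]
This variation preserves axisymmetry and $\int\psi_-^2$. Changing variables and differentiating at $\tau=0$, we find
\begin{align*}
\dot{\mathcal F}&=-\int4\kappa^2\nabla\psi\otimes\nabla\psi:\nabla\zeta+\kappa^2\nabla\rho\cdot\nabla\dive\zeta+\frac{\rho^\gamma-1}{\gamma\eps^2}\dive\zeta\,dx,\\
\dot{\mathcal I}&=2\int\psi_-^2\,x'\cdot\zeta\,dx .
\end{align*}
Restore the constraint by the vertical dilation $b=\eps^2/\mathcal I(1-\psi_\tau)$. Minimality then gives $\dot{\mathcal F}=\mathcal K\eps^{-2}\dot{\mathcal I}$. Both sides are unchanged when $\zeta$ is conjugated by a rotation about the axis. By averaging, the identity holds for every test field $\zeta$.

\emph{Step 3: the solution.} Set
\[
\alpha=\frac{\sqrt{2\mathcal K}}{\eps},\qquad v=\alpha\,e_3\times x,\qquad \sqrt\rho=|\psi|,\qquad \Lambda=\psi_-v .
\]
Then $m=\psi_-^2v$ is divergence free, by axisymmetry. Identity \eqref{T} holds with $\Tb=\psi_-\nabla v\in L^2$. This tensor is antisymmetric, so $\Sb=0$. Since $v\cdot\nabla v=-\alpha^2x'$,
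\[
\int\Lambda\otimes\Lambda:\nabla\zeta=\alpha^2\int\psi_-^2\,x'\cdot\zeta=\mathcal K\eps^{-2}\dot{\mathcal I}=\dot{\mathcal F}.
\]
As $\nabla\sqrt\rho\otimes\nabla\sqrt\rho=\nabla\psi\otimes\nabla\psi$ a.e., this is the weak form of the stationary equation \eqref{mom}. The energy is constant in time, so \eqref{EI} holds. Moreover $\frac12\|\Lambda\|_2^2=\mathcal K$, whence $E_\eps\le\mathcal F(f)+\mathcal K\le C$.

By Lemma \ref{lem:min}, $\|\Lambda\|_{L^2(\mathcal C)}^2\ge\alpha^2\eps^2/2=\mathcal K\ge c$. On the other hand, $\Lambda$ vanishes outside $\{f>1\}$, a set of measure at most $C\eps^2$ by \eqref{coer}. Hence $\Lambda_\eps\rightharpoonup0$ in $L^2$.
\end{proof}

\end{document}
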